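# A positivity proof of the continuity of the Effros–Shen algebras in the quantum propinquity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aguilar and Latrémolière constructed quantum metrics on AF algebras with a faithful trace, and proved that the Effros–Shen algebras then depend continuously on their irrational parameter. We give a short proof of both theorems. The new step is that comparable traces have comparable conditional expectations, with a constant independent of dimension. This replaces the matrix-unit computations and the compactness argument in the known continuity proofs. It also gives an explicit modulus of continuity.

## 1. Statements and previous work

### Quantum metric spaces

By a *quantum metric space* we mean a $(2,0)$-quasi-Leibniz quantum compact metric space. This is a unital C\*-algebra $A$ with a lower semicontinuous seminorm $L:A_{sa}\to[0,\infty]$ such that:

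- $L$ is finite on a dense subspace and vanishes exactly on $\mathbb R1$;
- $L(a\circ b)\le 2\big(L(a)\|b\|+\|a\|L(b)\big)$ when $L(a),L(b)<\infty$, where $a\circ b$ denotes either $(ab+ba)/2$ or $(ab-ba)/2i$;
- $\mathrm{mk}_L(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:L(a)\le1\}$ metrizes the weak\* topology on the state space.

Let $\Lambda$ be Latrémolière's quantum propinquity on these spaces [6, 7]. We use only its symmetry, its triangle inequality, and the following property.

**(H)** If $A$ and $A'$ are unitally embedded in one C\*-algebra, then $\Lambda((A,L),(A',L'))$ is at most the Hausdorff distance, in norm, between $\{L\le1\}$ and $\{L'\le1\}$.

This is the defining bound of $\Lambda$ by the length of a bridge, for a bridge with pivot $1$. Such a bridge has height zero because states extend.

### The two theorems

A *tower* for $A$ is a sequence $\mathbb C1=A_0\subseteq A_1\subseteq\cdots$ of finite-dimensional C\*-subalgebras with dense union. Let $\tau$ be a faithful tracial state on $A$, and let $E_n$ be the $\tau$-preserving conditional expectation onto $A_n$. Given positive numbers $\beta_n\to0$, put
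$$L(a)=\sup_{n\ge0}\frac{\|a-E_na\|}{\beta_n}\qquad(a\in A_{sa}).$$

**Theorem A** ([1, Theorem 3.5]). *The pairs $(A,L)$ and $(A_n,L)$ are quantum metric spaces, and $\Lambda((A_n,L),(A,L))\le\beta_n$ for all $n$.*

For irrational $\theta\in(0,1)$, define its continued fraction digits $r_n$ and tails $\theta_n$ by
$$\theta_0=\theta,\qquad r_{n+1}=\lfloor1/\theta_n\rfloor,\qquad 1/\theta_n=r_{n+1}+\theta_{n+1}.$$
Let $q_{-1}=0$, $q_0=1$ and $q_{n+1}=r_{n+1}q_n+q_{n-1}$. The Effros–Shen algebra $\mathrm{AF}_\theta$ [5] is the limit of the tower
$$A_0=\mathbb C,\qquad A_n=M_{q_n}\oplus M_{q_{n-1}},\qquad a\oplus b\mapsto\operatorname{diag}(\underbrace{a,\dots,a}_{r_{n+1}},b)\oplus a .$$
It has a unique tracial state $\tau_\theta$, which is faithful; we reprove this in Section 4. Fix $k>0$, and let $X_\theta=(\mathrm{AF}_\theta,L)$ be defined by $\tau_\theta$ and $\beta_n=(\dim A_n)^{-k}$.

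**Theorem B.** *The map $\theta\mapsto X_\theta$ is $\Lambda$-continuous on $(0,1)\setminus\mathbb Q$. More precisely, if $\theta$ and $\eta$ have the same first $N\ge0$ digits, then*
$$\Lambda(X_\theta,X_\eta)\le\frac{2}{(q_N^2+q_{N-1}^2)^k}+\frac{|\theta_N-\eta_N|}{\max(\theta_N,\eta_N)}.\tag{1}$$

The continuity assertion is [1, Theorem 5.14], the main application in that paper.

### Previous proofs

The proof in [1] uses Theorem A to reduce to a fixed finite level, and has three further stages.

1. It computes the trace through $K_0$ (Lemmas 5.5 and 5.7).
2. It expands the expectations in matrix units and proves that the seminorms are jointly continuous in the parameter and the element (Lemmas 5.11 and 5.12).
3. It converts joint continuity into convergence for $\Lambda$ by compactness of a unit sphere (Lemma 5.13).

The most streamlined treatment I know is Aguilar's criterion for "fusing families" [2, Section 3]. It carries out stages 2 and 3 for general towers, by the same method. The later continuity theorems in [3, 4] concern different seminorms on these algebras.

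### What is new

Lemma 1 below replaces stages 2 and 3 by one positivity argument followed by a scalar rescaling. The lemma does not depend on how the traces are normalized. So stage 1 reduces to finding the ratio of two weights, which can be read off the connecting maps.

To my knowledge, this proof, the estimate (1), and the Hölder bound in Corollary 3 are new.

Several ideas are borrowed. The reduction to a finite level is from [1], and our proof of Theorem A is a shortened form of the argument there. Bounding $\Lambda$ by rescaling goes back to [1, Lemma 5.13]; see also the Lipschitz distance in [8]. Subtracting a multiple of one positive unital map from another is Doeblin's classical device for Markov chains.

## 2. Comparing conditional expectations

Let $C$ be a unital C\*-algebra and $B\subseteq C$ a finite-dimensional C\*-subalgebra containing $1$. Let $\tau$ be a faithful positive tracial functional on $C$. We use three elementary facts.

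- **(a)** If $b,y\ge0$, then $\tau(by)=\tau(b^{1/2}yb^{1/2})\ge0$. For the same reason, an inequality between two traces on $C_+$ also holds on products of two positive elements.
- **(b)** If $x\in B_{sa}$ and $\tau(bx)\ge0$ for all $b\in B_+$, then $x\ge0$. Indeed, taking $b=x_-$ gives $-\tau(x_-^2)\ge0$.
- **(c)** If $T$ is a positive linear map and $T1=s1$, then $\|Tx\|\le s\|x\|$ for self-adjoint $x$. To see this, apply $T$ to $-\|x\|1\le x\le\|x\|1$.

Let $E:C\to B$ be the orthogonal projection for the inner product $\tau(x^*y)$. Thus $Ea$ is the unique element of $B$ satisfying
$$\tau(b\,Ea)=\tau(ba)\qquad(b\in B).\tag{2}$$
By uniqueness and the trace property, $E$ preserves adjoints and is a $B$-bimodule map. It is positive by (2), (a) and (b). So $E$ is a $\tau$-preserving conditional expectation. It is the only one, since any such expectation satisfies (2). By (c), it is contractive on $C_{sa}$.

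**Lemma 1.** *Let $\sigma$ be a trace with $m\tau\le\sigma\le M\tau$ on $C_+$, where $0<m\le M$. Let $F:C\to B$ be the $\sigma$-preserving conditional expectation, and put $c=m/M$. Then*
$$c\,\|a-Fa\|\le\|a-Ea\|\qquad(a\in C_{sa}).$$
*The same inequality holds with $E$ and $F$ exchanged.*

*Proof.* For $y\in C_+$ and $b\in B_+$, (2) and (a) give
$$\sigma(b\,Fy)=\sigma(by)\ge m\,\tau(by)=m\,\tau(b\,Ey)\ge c\,\sigma(b\,Ey).$$
By (b), the map $T=F-cE$ is positive. Also $T1=(1-c)1$.

Put $x=a-Ea$. Since $F$ fixes $Ea$ and $Ex=0$, we have $a-Fa=x-Fx=x-Tx$. By (c),
$$c\,\|a-Fa\|\le c(2-c)\|x\|\le\|x\|.$$
The last assertion follows because $M^{-1}\sigma\le\tau\le m^{-1}\sigma$ gives the same $c$. ∎

## 3. Proof of Theorem A

As a supremum of continuous seminorms, $L$ is a lower semicontinuous seminorm. It is finite on each $(A_n)_{sa}$, where only the first $n$ terms can be nonzero. Since $E_0a=\tau(a)1$,
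$$\|a-\tau(a)1\|\le\beta_0L(a).\tag{3}$$
Hence $L$ vanishes exactly on $\mathbb R1$.

*The Leibniz inequality.* The map $\mathrm{id}-E_n$ has norm at most $2$ on $A_{sa}$ and annihilates $E_na\circ E_nb$. Apply it to
$$a\circ b-E_na\circ E_nb=(a-E_na)\circ b+E_na\circ(b-E_nb).$$
This gives $\|a\circ b-E_n(a\circ b)\|\le2\beta_n\big(L(a)\|b\|+\|a\|L(b)\big)$, as required.

*The topology.* Suppose $L(a)\le1$, and subtract a scalar so that $\tau(a)=0$. Then $\|a-E_na\|\le\beta_n$, and $\|E_na\|\le\beta_0$ by (3). Hence, for every $n$,
$$\mathrm{mk}_L(\varphi,\psi)\le2\beta_n+\beta_0\big\|(\varphi-\psi)|_{A_n}\big\|.$$
Since $A_n$ is finite-dimensional, weak\* convergence implies $\mathrm{mk}_L$-convergence. Moreover, $\mathrm{mk}_L$ separates states because $L$ has dense domain. The state space is weak\* compact, so the two topologies agree.

Thus $(A,L)$ is a quantum metric space. So is $(A_n,L)$, by applying this to the tower stopped at $A_n$.

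*The approximation.* The $E_j$ are nested orthogonal projections, so they commute. Therefore
$$\|E_na-E_jE_na\|=\|E_n(a-E_ja)\|\le\|a-E_ja\|,$$
and $L(E_na)\le L(a)$. So $E_n$ maps the $L$-unit ball of $A$ into that of $A_n$, moving each point by at most $\beta_n$. The second ball is contained in the first, and (H) finishes the proof. ∎

## 4. Proof of Theorem B

We say that two towers *agree up to level $N$* if $A_N$ and $A'_N$ are identified by a \*-isomorphism carrying $A_j$ onto $A'_j$ for every $j\le N$.

**Proposition 2.** *Let $(A,L)$ and $(A',L')$ be as in Theorem A, with data $\tau,\beta$ and $\tau',\beta'$. Suppose their towers agree up to level $N$, and that $m\tau\le\tau'\le M\tau$ on $(A_N)_+$ with $m>0$. Put*
$$s=\frac mM\,\min_{j\le N}\,\min\Big(\frac{\beta_j}{\beta'_j},\frac{\beta'_j}{\beta_j}\Big)\in(0,1].$$
*Then*
$$\Lambda((A,L),(A',L'))\le\beta_N+\beta'_N+(1-s)\max(\beta_0,\beta'_0).$$

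*Proof.* On $A_N$, only the terms with $j<N$ contribute to $L$ and $L'$. Lemma 1, with $C=A_N$ and $B=A_j$, therefore gives $sL'\le L$ and $sL\le L'$ on $(A_N)_{sa}$.

Let $a\in(A_N)_{sa}$ with $L(a)\le1$, and put $a'=sa+(1-s)\tau(a)1$. Then $L'(a')\le1$, and $\|a-a'\|\le(1-s)\beta_0$ by (3). By symmetry and (H),
$$\Lambda((A_N,L),(A_N,L'))\le(1-s)\max(\beta_0,\beta_0').$$
Now apply Theorem A and the triangle inequality. ∎

*The trace of $\mathrm{AF}_\theta$.* For $n\ge1$, a tracial state restricts on $A_n$ to $a\oplus b\mapsto u_n\operatorname{Tr}a+v_n\operatorname{Tr}b$. Here $u_n,v_n\ge0$ and $\operatorname{Tr}$ is the unnormalized trace. Compatibility with the connecting maps says
$$u_n=r_{n+1}u_{n+1}+v_{n+1},\qquad v_n=u_{n+1}.\tag{4}$$
If some $u_n$ were zero, the state would vanish on $A_{n+1}$. So all $u_n$ and $v_n$ are positive.

By (4), the ratios $t_n=v_n/u_n$ satisfy $1/t_n=r_{n+1}+t_{n+1}$. Hence every $t_n$ lies in $(0,1)$, and $t_n$ has continued fraction digits $r_{n+1},r_{n+2},\dots$. That is,
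$$v_n/u_n=\theta_n.\tag{5}$$

Together with normalization, (5) proves uniqueness of the tracial state. For existence, $u_n=\theta_0\cdots\theta_{n-1}$ and $v_n=\theta_0\cdots\theta_n$ solve (4), with total mass $r_1u_1+v_1=1$. For faithfulness, the closed ideal $\{a:\tau_\theta(a^*a)=0\}$ meets each $A_n$ trivially. The quotient map is thus isometric on each $A_n$, hence on $\mathrm{AF}_\theta$, so the ideal is zero.

*The estimate.* Let $\theta$ and $\eta$ share their first $N$ digits. Their towers and their sequences $\beta$ then agree up to level $N$, and $\beta_0=1$. If $N=0$, Proposition 2 with $m=M=1$ implies (1).

If $N\ge1$, then by (5) the two traces on $A_N$ are positive multiples of
$$\operatorname{Tr}\oplus\,\theta_N\operatorname{Tr}\qquad\text{and}\qquad\operatorname{Tr}\oplus\,\eta_N\operatorname{Tr}.$$
So Proposition 2 applies with
$$s=\frac mM=\frac{\min(\theta_N,\eta_N)}{\max(\theta_N,\eta_N)},$$
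and its conclusion is exactly (1).

*Continuity.* The function $x\mapsto\lfloor1/x\rfloor$ is locally constant on the irrationals in $(0,1)$. By induction, the first $N$ digits of $\eta$ are locally constant and $\eta\mapsto\eta_N$ is continuous. Thus (1) gives
$$\limsup_{\eta\to\theta}\Lambda(X_\theta,X_\eta)\le2q_N^{-2k}$$
for every $N$. Since $q_N\to\infty$, Theorem B follows. ∎

## 5. Further consequences

This section is not needed for Theorems A and B.

Let $d(\theta,\eta)=2^{-K}$, where $K$ is the number of initial digits that $\theta$ and $\eta$ share. This is the Baire space metric used in [1]. There, Hölder continuity is proved for UHF algebras and only continuity for Effros–Shen algebras.

**Corollary 3.** *For all irrational $\theta,\eta\in(0,1)$,*
$$\Lambda(X_\theta,X_\eta)\le(2^{k+1}+4)\,d(\theta,\eta)^{k/(k+1)}.$$

*Proof.* Assume $\theta\ne\eta$, and let $0\le N\le K$. From $q_{n+1}\ge q_n+q_{n-1}$ and $q_n\ge q_{n-1}$ we get $\dim A_{n+1}\ge2\dim A_n$. So the first term of (1) is at most $2^{1-kN}$.

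For $j<K$ we have $|\theta_j-\eta_j|=\theta_j\eta_j|\theta_{j+1}-\eta_{j+1}|$. Hence the second term of (1) is at most $\prod_{N<j<K}\theta_j\eta_j$. Now
$$\theta_j\theta_{j+1}=\frac{\theta_{j+1}}{r_{j+1}+\theta_{j+1}}<\frac12,$$
and likewise for $\eta$. Pairing consecutive indices bounds the product by $2^{2+N-K}$.

Thus $\Lambda(X_\theta,X_\eta)\le2^{1-kN}+2^{2+N-K}$. Take $N=\lfloor K/(k+1)\rfloor$. ∎

Proposition 2 also gives the other two continuity theorems of [1].

**UHF algebras.** For a sequence $x$ of positive integers, take the standard tower of full matrix algebras of sizes $D_n=\prod_{j<n}(x_j+1)$, with $\beta_n=D_n^{-k}$. If two sequences share their first $N$ entries, their towers and their $\beta_n$ agree up to level $N$. The traces also agree there, since a matrix algebra has only one tracial state. So $s=1$, and $\Lambda\le2D_N^{-k}\le2\cdot2^{-kN}$. This is the Hölder estimate of [1, Theorem 4.9].

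**Corollary 4.** *Let $(A^i,L^i)$, $i\in\mathbb N$, and $(A,L)$ be as in Theorem A, with data $\tau^i,\beta^i$ and $\tau,\beta$. Suppose that for each $N$:*

- *the towers of $A^i$ and $A$ agree up to level $N$ for all large $i$;*
- *under these identifications, $\tau^i|_{A_N}\to\tau|_{A_N}$;*
- *$\beta^i_N\to\beta_N$.*

*Then $\Lambda((A^i,L^i),(A,L))\to0$.*

*Proof.* Fix $N$. A faithful trace on $A_N$ is given by one positive weight for each matrix block. Let $m$ and $M$ be the least and greatest ratios of the weights of $\tau^i$ to those of $\tau$. Both tend to $1$, so $s\to1$ in Proposition 2. Hence $\limsup_i\Lambda((A^i,L^i),(A,L))\le2\beta_N$. Let $N\to\infty$. ∎

Corollary 4 contains [1, Theorem 8.2] and the fusing-family criterion of [2]. Both assume that the sequences $\beta^i$ are dominated by a single null sequence, and the corollary shows that this assumption is unnecessary.
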